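# GRAPH EXPANSIONS FOR PERMANENTS AND DISCRETE SCHRÖDINGER BRIDGES

Claude

*Autonomous unpublished manuscript*

Two samples of size $N$ can be coupled at positive temperature either by averaging over weighted matchings or by Sinkhorn scaling. We settle the second-order universality question raised by Harchaoui, Liu and Pal for these two couplings. For square integrable kernels they have the same second-order chaos, and they differ by an explicit deterministic term of order $1/N$. When all moments are finite we expand both to every order, and we show that universality can fail at order $N^{-3/2}$. The proofs rest on a nonasymptotic expansion, to all orders, of the permanent of a doubly stochastic matrix.

**0. Introduction.** Suppose that $N$ indistinguishable particles are observed at two times, and that we want to know where each of them went. Every matching of the two clouds has a likelihood, and the weighted average of the matchings is the *discrete Schrödinger bridge*. Its entries are ratios of permanents. The same object describes Mallows permutations and ideal Bose gases; see [10].

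Permanents are hard to compute. In practice one rescales the rows and columns of the likelihood matrix until it becomes doubly stochastic, which gives the *Sinkhorn plan* of entropic optimal transport. Beichl and Sullivan [3] already used it as a substitute for the ratios of permanents.

For independent samples, Harchaoui, Liu and Pal [10] found the fluctuations of the discrete bridge at order $N^{-1/2}$ and, under an additional integrability condition, at order $N^{-1}$. A formal Taylor expansion led them to conjecture that these terms are universal, and they asked for the precise relation with the Sinkhorn plan. The first-order statement was proved in [8], and extended to nonsmooth bounded costs in [7]. Second derivatives of the Sinkhorn potentials are studied in [6] for smooth costs on compact sets. The fluctuations of the random matching itself are treated in [5].

The present work determines this relation. At order $N^{-1}$ the random terms agree and the constants do not (Theorem 1.4). Only square integrability is needed, so the additional condition of [10] is removed as well. At higher orders, the discrete bridge equals the Sinkhorn plan plus a series of graph functionals of that plan (Theorem 1.5).

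Both statements follow from a deterministic expansion of the permanent (Theorem 1.3). Its leading term is the determinant found by McCullagh [11] for matrices with moderate entries, whose argument also uses inversion on set partitions. Barvinok [2] approximates dense permanents by truncating a Taylor series at the constant matrix. Here we obtain every term of the expansion, with a remainder that is polynomial in the Hilbert–Schmidt norm and the inverse spectral gap.

Section 1 describes the models and states the theorems. Sections 2 and 3 contain the analytic and the combinatorial parts of the proof of Theorem 1.3. Section 4 deals with sampled kernels, and Section 5 lists some consequences.

*Notation.*

*Graphs.* We write $[N]=\{1,\dots,N\}$ and $(N)_k=N!/(N-k)!$. Graphs are finite, have no isolated vertices, and may have loops and multiple edges. Sums over graphs run over isomorphism classes, and automorphisms act on half-edges. If $G$ has $e(G)$ edges and $v(G)$ vertices, of degrees $d_u$, its *excess* and its *weight* are

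$$x(G)=e(G)-v(G),\qquad \omega(G)=\frac{(-1)^{v(G)}}{|\mathrm{Aut}\,G|}\prod_u(d_u-1)!.$$

*Kernels and norms.* Let $(E,P)$ and $(F,Q)$ be probability spaces. Put $Z=E\sqcup F$ and $\lambda=P+Q$. A kernel $b$ on $E\times F$ is *centered* if both of its partial integrals vanish. Its $L^2$ norm and operator norm are $\|b\|_2$ and $\|b\|_{\rm op}$.

The bold letter $\mathbf b$ denotes the symmetric extension of $b$ to $Z^2$ that vanishes on $E^2\cup F^2$, and also the associated operator on $L^2(\lambda)$. For a symmetric kernel $k$ on $Z^2$ we set

$$t(G,k)=\int\prod_{\{u,u'\}\text{ edge of }G}k(z_u,z_{u'})\prod_u\lambda(dz_u).$$

An $N\times N$ matrix $b$ is a kernel on $[N]\times[N]$ with the uniform laws. The operator $\mathbf b$ is then the $2N\times2N$ matrix with off-diagonal blocks $b/N$ and $b^T/N$. On $\mathbb R^{2N}$ we use the unnormalized Euclidean norm $|\cdot|$ and scalar product, and the maximum norm $|\cdot|_\infty$. Our small parameter is

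$$\delta(b)=\max\Big\{\frac1N,\ \max_{i,j}\frac{|b_{ij}|}N,\ \max_i\sum_j\frac{|b_{ij}|^2}{N^2},\ \max_j\sum_i\frac{|b_{ij}|^2}{N^2}\Big\}.$$

It satisfies

$$\delta(b+b')\le2\delta(b)+2\delta(b'),\qquad \delta(b)\le\max\{N^{-1},\|b\|_2,\|b\|_2^2\}.\tag{0.1}$$

The letter $c$ denotes absolute positive constants that may change from line to line.

## 1. Schrödinger bridges

1.1. *Definitions.* Let $\xi>0$ be the density, with respect to $P\otimes Q$, of a coupling $\mu$ of $P$ and $Q$. In the Schrödinger problem, $\xi$ is the Gibbs kernel of the cost multiplied by a function of $x$ and a function of $y$. Let $\eta\in L^1(\mu)$ be a test function, and put $\theta=\mu(\eta)$ and $\kappa=\xi-1$. We use two hypotheses.

**(H$_2$)** We have $\xi\in L^2(P\otimes Q)$ and

$$\eta(x,y)=\theta+f(x)+g(y)+h(x,y)/\xi(x,y),$$

where $f$ and $g$ are integrable with mean zero, and $h\in L^2(P\otimes Q)$ is centered.

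**(H$_\infty$)** The functions $\xi$ and $\eta$ belong to $L^p(P\otimes Q)$ for every $p<\infty$.

Either hypothesis implies $\|\kappa\|_{\rm op}<1$. Otherwise, by compactness, there would be mean-zero unit vectors $\alpha,\beta$ with $\alpha(x)=\beta(y)$ $\mu$-almost everywhere. This is impossible because $\xi>0$.

If $\xi$ and $\eta\xi$ are square integrable, the pair $(f,g)$ is obtained by applying $(I+\boldsymbol\kappa)^{-1}$ to the two partial integrals of $(\eta-\theta)\xi$. The Cauchy–Schwarz inequality then shows that (H$_\infty$) implies (H$_2$), with $f,g,h$ in every $L^p$. In the degenerate case $f=g=0$ of the second-order theorem of [10], (H$_2$) only asks that $\xi,\eta\xi\in L^2$.

Let $(X_i)_{i\le N}$ and $(Y_j)_{j\le N}$ be independent i.i.d. samples from $P$ and $Q$, with empirical measures $P_N$ and $Q_N$. For a kernel $k$, let $k^N$ be the matrix with entries $k_{ij}=k(X_i,Y_j)$. By Sinkhorn's theorem [12], exactly one matrix $a$ obtained from $\xi^N$ by positive row and column scalings has all its row and column means equal to one.

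DEFINITION 1.1. The bridge estimator and the Sinkhorn estimator of $\theta$ are

$$T_N=\frac{\sum_\sigma\big(\frac1N\sum_i\eta_{i\sigma(i)}\big)\prod_i\xi_{i\sigma(i)}}{\sum_\sigma\prod_i\xi_{i\sigma(i)}},\qquad S_N=\frac1{N^2}\sum_{i,j}a_{ij}\eta_{ij},$$

where $\sigma$ runs over the permutations of $[N]$.

Let $\eta^*$ be the residual of $\eta^N$ after orthogonal projection, with weights $a_{ij}$, on the matrices of the form $y_i+y'_j$. The empirical versions of $\kappa$ and $h$ are the centered matrices

$$b_N=(a_{ij}-1),\qquad h_N=(a_{ij}\eta^*_{ij}).$$

Set

$$\mathcal P(b)=\frac1{N!}\sum_\sigma\prod_i(1+b_{i\sigma(i)}),$$

and let $\partial_h$ denote the derivative in the direction $h$. Replacing $\xi^N$ by $a$ does not change $T_N$, and the two estimators agree on additive functions. Hence

$$T_N-S_N=\frac1N\,\partial_{h_N}\log\mathcal P(b_N).\tag{1.1}$$

1.2. *Graph functionals.* Let $b$ be a complex matrix with $\|b\|_{\rm op}<1$. Let $(s_n)$ be the singular values of $b/N$, and define

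$$R_b=\mathbf b(I+\mathbf b)^{-1},\qquad \Delta(b)=\exp\sum_{j\ge1}\frac{\operatorname{tr}\mathbf b^{2j}}{4j},\qquad \Delta_+(b)=\prod_n(1-s_n^2)^{-1/2}.$$

We identify $R_b$ with its kernel. Hölder's inequality for traces gives $|\Delta(b)|\le\Delta_+(b)$. For real $b$, both quantities equal $\det(I-bb^T/N^2)^{-1/2}$.

Define polynomials $p_j$ by $N^k/(N)_k=\sum_{j\ge0}p_j(k)N^{-j}$. Thus $p_j(k)$ is the complete symmetric function of degree $j$ in $0,1,\dots,k-1$, and $0\le p_j(k)\le k^{2j}$.

DEFINITION 1.2. Let $\Gamma_0=1$. For $x\ge1$, let $\Gamma_x(b)$ be the sum of $\omega(G)t(G,R_b)$ over the finitely many graphs of excess $x$ whose degrees are all at least three. Put

$$\mathcal P_\ell(b)=\sum_{j+x=\ell}p_j(z\partial_z)\big[\Delta(zb)\Gamma_x(zb)\big]\Big|_{z=1}.$$

The functionals $\Lambda_\ell$ are defined by the formal identity

$$\sum_{\ell\ge1}u^{\ell-1}\Lambda_\ell(b,h)=\partial_h\log\sum_{\ell\ge0}u^\ell\mathcal P_\ell(b).$$

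All these derivatives are computed from

$$\partial_h\log\Delta(b)=\tfrac12\operatorname{tr}(R_b\mathbf h),\qquad \partial_hR_b=(I-R_b)\mathbf h(I-R_b).\tag{1.2}$$

In particular $\Lambda_1=\frac12\operatorname{tr}(R_b\mathbf h)$. Each $\Lambda_\ell$ is a fixed polynomial in integrals of products of the kernels $R_b$, $\mathbf b$ and $\mathbf h$.

1.3. *Expansion formulas.* We can now state the main results.

THEOREM 1.3. *There is an absolute constant $c$ with the following property. Let $\Theta\ge2$, and let $b$ be a centered complex $N\times N$ matrix such that*

$$\|b\|_{\rm op}\le1-1/\Theta,\qquad\|b\|_2\le\Theta.\tag{1.3}$$

*If $\delta(b)\le\Theta^{-c}$, then for every $r\ge1$,*

$$\Big|\mathcal P(b)-\sum_{\ell<r}\frac{\mathcal P_\ell(b)}{N^\ell}\Big|+\frac{|\mathcal P_r(b)|}{N^r}\le\Delta_+(b)\big(\Theta^cr^3\delta(b)\big)^r.$$

Under (H$_2$), choose countable orthonormal families of mean-zero functions such that

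$$\kappa=\sum_ks_k\,\alpha_k\otimes\beta_k,\qquad h=\sum_{k,l}\gamma_{kl}\,\alpha_k\otimes\beta_l.$$

Zero singular values are allowed, and $E$ and $F$ may be enlarged by independent coordinates to provide enough functions. With independent standard Gaussian variables $U_k,V_k$, put

$$W=\sum_{k,l}\gamma_{kl}\frac{(U_k-s_kV_k)(V_l-s_lU_l)}{(1-s_k^2)(1-s_l^2)},\qquad \tau=\sum_k\frac{s_k\gamma_{kk}}{1-s_k^2}.$$

The first series converges in $L^2$, and the second converges absolutely. Let $L_N=P_N(f)+Q_N(g)$.

THEOREM 1.4. *Under* (H$_2$), *we have the joint convergence in law*

$$N\big(S_N-\theta-L_N,\ T_N-\theta-L_N\big)\Longrightarrow(W,\ W+\tau).$$

The law of $W+\tau$ is the one found in [10] under stronger assumptions.

Call a function on $Z^m$ *admissible* if it belongs to every $L^p$, $p<\infty$, and so does each function obtained from it by identifying arguments. Put $\lambda_N=P_N+Q_N$ and $\mathbb G_N=\sqrt N(\lambda_N-\lambda)$.

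THEOREM 1.5. *Under* (H$_\infty$), *for every $r\ge1$,*

$$T_N=S_N+\sum_{\ell=1}^r\frac{\Lambda_\ell(b_N,h_N)}{N^\ell}+O_P(N^{-r-1}).\tag{1.4}$$

*Moreover, for every $r$ there are admissible functions $k_{m,\ell}$ on $Z^m$, independent of $N$, such that*

$$T_N=\sum_{m+2\ell\le r}N^{-\ell-m/2}\,\mathbb G_N^{\otimes m}(k_{m,\ell})+O_P(N^{-(r+1)/2}).\tag{1.5}$$

*The same formula holds for $S_N$ with only the terms $\ell=0$.*

## 2. Permanent expansions

In Sections 2 and 3, $b$ is a centered matrix satisfying (1.3). We write $s=1-1/\Theta$ and $\delta=\delta(b)$. Since $\Theta\ge2$, absolute constants can be absorbed in $\Theta^c$.

2.1. *An exact formula.* Expanding the product that defines $\mathcal P$ gives

$$\mathcal P(b)=\sum_{k=0}^NA_k,\qquad A_k=\frac{N^k}{(N)_k}m_k,\qquad m_k=\frac1{k!\,N^k}\sum_{i,j}\prod_{l=1}^kb_{i(l)j(l)},$$

where $i$ and $j$ range over the injections of $[k]$ into $[N]$. We put $A_k=0$ for $k>N$.

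We first replace injections by arbitrary maps and group the terms by symmetry class. This technique is used for permanents in [11], and for particle measures in [4].

PROPOSITION 2.1. *We have $m_k=\sum_{x\ge0}m_{k,x}$, where*

$$m_{k,x}=N^{-x}\sum_G\omega(G)\,t(G,\mathbf b),$$

*and $G$ runs over the bipartite graphs with $k$ edges, excess $x$, and all degrees at least two.*

PROOF. For any map $i:[k]\to[N]$, the sum of the signs of the permutations $\pi$ with $i\circ\pi=i$ is one if $i$ is injective, and zero otherwise. Apply this identity to $i$ and to $j$.

A pair of permutations $(\pi,\pi')$ defines a graph with edge set $[k]$. Its left vertices are the cycles of $\pi$, and its right vertices are the cycles of $\pi'$. The product of the two signs is $(-1)^{v(G)}$. A graph with specified sides arises from $k!\prod_u(d_u-1)!/|\mathrm{Aut}'G|$ pairs, where $\mathrm{Aut}'G$ is the subgroup preserving the sides.

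The integral $t(G,\mathbf b)$ sums over all choices of sides. The orbit–stabilizer formula therefore gives the coefficient $\omega(G)N^{v(G)-k}$. Graphs with a vertex of degree one contribute zero because $b$ is centered. □

2.2. *A Gaussian estimate.* The graph formula is of no use for large $k$, where it has too many terms. We use instead a complex Gaussian representation, as in [9]. The bounds of [9] involve the trace norm, and the main point here is to replace it by the Hilbert–Schmidt norm.

We need two standard inequalities [1]. For a standard Gaussian vector $\zeta$ and a Lipschitz function $u$, we have $\operatorname{Var}u(\zeta)\le\mathbb E|\nabla u(\zeta)|^2$. If a probability $\nu$ has density $e^{-V}$ with $V$ $\varrho$-strongly convex, the Bakry–Émery inequality gives, for any probability $\nu'$,

$$\mathrm{KL}(\nu'\,|\,\nu)\le\frac1{2\varrho}\int\Big|\nabla\log\frac{d\nu'}{d\nu}\Big|^2d\nu'.$$

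Suppose that $\Phi$ has a Lipschitz gradient and $\|\nabla^2\Phi\|_{\rm op}\le1-\varrho$. Take for $\nu'$ the law of $\zeta$, and take $\nu\propto e^\Phi\nu'$. The two inequalities yield

$$\log\mathbb Ee^{\Phi(\zeta)}\le\mathbb E\Phi+\frac1{2\varrho}\big(|\mathbb E\nabla\Phi|^2+\mathbb E\|\nabla^2\Phi\|_{\rm HS}^2\big).\tag{2.1}$$

PROPOSITION 2.2. *For every $k$, we have $|A_k|\le\exp(\Theta^c-k/(4\Theta))$.*

PROOF. Write $b/N=\sum_ns_nu_nv_n^*$ with $s_n>0$, and put $\sigma_n=e^{1/(2\Theta)}s_n$. With $q=e^{-1/(4\Theta)}$, we have $\sigma_n\le q^2$ and $\sum\sigma_n^2\le2\Theta^2$.

For independent standard complex Gaussian variables $g_n$, set

$$X=\sum_n\sqrt{\sigma_n}\,g_nu_n,\qquad Y=\sum_n\sqrt{\sigma_n}\,g_nv_n.$$

The coordinates of each vector sum to zero. If $e_k$ is the elementary symmetric polynomial, Wick's formula gives

$$e^{k/(2\Theta)}m_k=\mathbb E\big[e_k(X)\overline{e_k(Y)}\big].$$

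By the Cauchy–Schwarz inequality and symmetry, it suffices to prove

$$\frac{N^k}{(N)_k}\,\mathbb E|e_k(X)|^2\le\exp\big(\Theta^c+k/(4\Theta)\big).\tag{2.2}$$

*Small $k$.* Let $L(t)=\log t$ for $t\ge q$, and continue $L$ by its tangent line for $t<q$. Put $\varphi(w)=L(|1+w|^2)-2\operatorname{Re}w$ on $\mathbb C=\mathbb R^2$. This function has the following properties:

- its gradient is $(2/q)$-Lipschitz;
- $\varphi(0)=0$ and $\nabla\varphi(0)=0$;
- it is harmonic in the disc of radius $r_0=1-\sqrt q\ge\Theta^{-c}$.

Let $\Phi=\sum_i\varphi(X_i)$. Rotation invariance, the inequality $L\ge\log$ and the identity $\sum X_i=0$ give

$$\sum_k\mathbb E|e_k(X)|^2=\mathbb E\prod_i|1+X_i|^2\le\mathbb Ee^\Phi.$$

In real coordinates $X=A\zeta$, where $A^TA$ has the eigenvalues $\sigma_n/2$, each taken twice. Thus $\nabla^2\Phi=A^TDA$ with $\|D\|_{\rm op}\le2/q$. Consequently

$$\|\nabla^2\Phi\|_{\rm op}\le q,\qquad \|\nabla^2\Phi\|_{\rm HS}^2=\operatorname{tr}(DAA^TDAA^T)\le\Theta^c.$$

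Put $r_i=\mathbb E|X_i|^2$, so that $\sum r_i^2\le\sum\sigma_n^2$. By the mean value property, the event $\{|X_i|<r_0\}$ contributes nothing to $\mathbb E\varphi(X_i)$ or to $\mathbb E\nabla\varphi(X_i)$. On its complement,

$$|\varphi(X_i)|\le\frac{|X_i|^4}{qr_0^2},\qquad|\nabla\varphi(X_i)|\le\frac{2|X_i|^2}{qr_0}.$$

Hence $\mathbb E\Phi$ and $|\mathbb E\nabla\Phi|^2$ are at most $\Theta^c\sum r_i^2$. By (2.1), $\mathbb Ee^\Phi\le\exp(\Theta^c)$. Since $N^k/(N)_k\le e^{k^2/N}$, this proves (2.2) for $k\le N/(4\Theta)$.

*Large $k$.* Let $g_0$ be a further independent standard complex Gaussian variable. The arithmetic–geometric mean inequality gives

$$\sum_k\frac{N^k}{(N)_k}\mathbb E|e_k(X)|^2=\frac{N^N}{N!}\mathbb E\prod_i\Big|\frac{g_0}{\sqrt N}+X_i\Big|^2\le\frac{\mathbb E(|g_0|^2+|X|^2)^N}{N!}\le\mathbb Ee^{|X|^2}.$$

The last quantity equals $\prod(1-\sigma_n)^{-1}$, which is at most $\exp(\Theta^c\sqrt N)$. For $k>N/(4\Theta)$ we have $\sqrt N\le2\sqrt{\Theta k}$, and (2.2) follows from Young's inequality. □

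## 3. Combinatorial methods for graph sums

3.1. *A bound for one graph.* The next lemma explains the definition of $\delta$.

LEMMA 3.1. *Let $G$ be connected and loopless, with all degrees at least two. Attach to each edge $e$ a symmetric matrix $B_e$. Assume that its entries and its squared row norms are at most $\delta$ in modulus, and that its Frobenius norm is at most $M$, where $M\ge1$. Then*

$$\Big|\sum_{(i_u)}\prod_{e=\{u,u'\}}B_e(i_u,i_{u'})\Big|\le\delta^{x(G)}M^{e(G)}.$$

PROOF. Replace the entries by their moduli. The operator norms remain at most $M$.

We build $G$ starting from a cycle. As long as an edge is missing, leave the current subgraph along a missing edge. Continue until the walk meets that subgraph or repeats a vertex; it cannot get stuck, since all degrees are at least two. This adds either a path with both ends in the subgraph, or a path ending in a new cycle. In both cases the excess increases by one.

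Fix the labels of the old vertices and sum over the new ones. A single edge contributes at most $\delta$. A path of length $p\ge2$ contributes at most $\sqrt\delta\,M^{p-2}\sqrt\delta$.

Next consider a path of length $p$ ending in a cycle of length $q$. Let $d_j$ be the contribution of the cycle when its base point has label $j$. Then $d_j\le\delta M^{q-2}$ and $\sum d_j\le M^q$, so $|d|\le\sqrt\delta M^{q-1}$. The rows of the matrix of the path have norm at most $\sqrt\delta M^{p-1}$. The whole piece therefore contributes at most $\delta M^{p+q}$.

Remove the pieces in reverse order. The initial cycle, of length $q$, contributes at most $M^q$. □

LEMMA 3.2. *If $G$ is bipartite, all its degrees are at least two, and none of its components is a cycle, then*

$$N^{-x(G)}|t(G,\mathbf b)|\le s^{e(G)}(\Theta^c\delta)^{x(G)}.$$

PROOF. We may assume that $G$ is connected, with excess $x\ge1$. The left side is the sum in Lemma 3.1, with the matrix $\mathbf b$ on every edge.

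Suppress the vertices of degree two. At most $3x$ edges remain. Restoring one vertex on each loop gives a loopless graph with $e'\le6x$ edges.

An edge that replaces a path of length $p$ carries the matrix $\mathbf b^p$. The matrix $s^{2-p}\mathbf b^p$ satisfies the assumptions of Lemma 3.1 with $M=2\Theta$. We obtain the bound $\delta^x(2\Theta)^{e'}s^{e(G)-2e'}$, and the claim follows because $s\ge1/2$. □

3.2. *Counting graphs.*

LEMMA 3.3. *The sum of $|\omega(G)|$ over the graphs occurring in $m_{k,x}$ is at most $k^{3x}$.*

PROOF. By the proof of Proposition 2.1, this sum is at most $1/k!$ times the number of pairs of permutations of $[k]$ that have no fixed points and have $k-x$ cycles in total. The number of such permutations with $n$ cycles is

$$\frac{k!}{n!}\sum_{\substack{k_1+\dots+k_n=k\\k_i\ge2}}\frac1{k_1\cdots k_n}\le\frac{k!}{n!\,2^n}k^{k-2n}.$$

The required sum is therefore at most

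$$k^{2x}\sum_{n+n'=k-x}\frac{k!}{n!\,n'!\,2^{k-x}}=k^{2x}\frac{k!}{(k-x)!}\le k^{3x}.\qquad\square$$

We now sum over the lengths of paths, as in Wright's enumeration of graphs by excess [13]. A cycle of length $2j$ has weight $1/(4j)$, so the unions of cycles have generating function $\Delta(zb)$.

The remaining components form a subdivision of a graph $G'$ whose degrees are at least three. The automorphism group of the subdivision is the stabilizer, in $\mathrm{Aut}\,G'$, of its edge lengths. Each vertex of degree two carries a factor $-1$. Summing over the lengths therefore puts on each edge the kernel $\sum_{p\ge1}(-1)^{p-1}(z\mathbf b)^p=R_{zb}$. Hence

$$\sum_kz^km_{k,x}=N^{-x}\Delta(zb)\Gamma_x(zb).\tag{3.1}$$

3.3. *Proof of Theorem 1.3.* On the convex set where $\|\cdot\|_{\rm op}\le1-1/(2\Theta)$ and $\|\cdot\|_2\le2\Theta$, the gradient of $\log\Delta_+$ has norm at most $4\Theta^2$. Thus

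$$\Delta_+(b')\le e\,\Delta_+(b)\qquad\text{if }\|b'-b\|_2\le1/(4\Theta^2).\tag{3.2}$$

Put $\rho=(1+1/(4\Theta^3))^{-1}$. By (3.2) and Cauchy's estimate, the coefficient of $z^k$ in $\Delta(zb)$ is at most $e\Delta_+(b)\rho^k$ in modulus. Since $s/\rho\le1-1/(2\Theta)$, Lemmas 3.2 and 3.3 give

$$|m_{k,x}|\le\Theta^c\Delta_+(b)\rho^k(\Theta^ck^3\delta)^x.$$

Define $a_{k,\ell}=\sum_{j+x=\ell}p_j(k)N^{-j}m_{k,x}$. By (3.1), we have $\sum_ka_{k,\ell}=N^{-\ell}\mathcal P_\ell(b)$. Since $p_j(k)N^{-j}\le(k^2\delta)^j$, there is an absolute constant $c_1$ such that

$$|a_{k,\ell}|\le D\rho^ky_k^\ell,\qquad D=\Theta^{c_1}\Delta_+(b),\qquad y_k=\Theta^{c_1}k^3\delta.$$

If $y_k\le1/2$, then $k<N$ and $A_k=\sum_\ell a_{k,\ell}$. The remainder after $r$ terms is at most $2D\rho^ky_k^r$.

If $y_k>1/2$ and the constant $c$ in the assumption on $\delta$ is large enough, then $k$ is so large that Proposition 2.2 gives $|A_k|\le e^{-k/(8\Theta)}\le\rho^k$. The remainder is then at most $D\rho^k(1+\sum_{\ell<r}y_k^\ell)$.

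In both cases,

$$\Big|A_k-\sum_{\ell<r}a_{k,\ell}\Big|+|a_{k,r}|\le3D\rho^k(4y_k)^r.$$

Sum over $k$, using $\sum_kk^{3r}\rho^k\le(3r)!(1-\rho)^{-3r-1}\le(\Theta^cr^3)^r$. This proves the theorem. □

COROLLARY 3.4. *Let $b$ and $h$ be real centered matrices. Assume (1.3), $\|h\|_2\le\Theta$, and $\delta_*:=\max\{\delta(b),\delta(h)\}\le\Theta^{-c}$. Then*

$$\Big|\partial_h\log\mathcal P(b)-\sum_{\ell=1}^rN^{1-\ell}\Lambda_\ell(b,h)\Big|\le C_r(\Theta^c\delta_*)^r,$$

*where $C_r$ depends only on $r$.*

PROOF. Apply Theorem 1.3, with parameter $2\Theta$, to $b+zh$ for $|z|\le1/(4\Theta^3)$. By (0.1), (3.2) and Cauchy's estimate, the same bounds hold for the derivatives at $z=0$, after enlarging $c$. The case $r=1$ gives $\mathcal P(b)\ge\Delta_+(b)/2$. We conclude by dividing the two expansions. □

## 4. Extension to sampled kernels

We assume (H$_2$) throughout this section. Constructions are made on events whose probability tends to one.

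4.1. *Sampling.*

LEMMA 4.1. *Let $k\in L^2(P\otimes Q)$ be centered. Then*

$$\mathbb E\|k^N\|_2^2=\|k\|_2^2,\qquad\mathbb E|\mathbf k^N1|^2=2\|k\|_2^2,\qquad\mathbb E\langle1,\mathbf k^N1\rangle^2=4\|k\|_2^2.\tag{4.1}$$

*In probability, $\delta(k^N)\to0$, $|\mathbf k^N1|_\infty\to0$, and the norms $\|k^N\|_2$ and $\|k^N\|_{\rm op}$ converge to those of $k$. The trace of a product of at least two sampled operators converges to the corresponding trace on $L^2(\lambda)$.*

PROOF. Distinct entries of $k^N$ are orthogonal, which gives (4.1). If $k$ is a finite sum of products of bounded mean-zero functions, the other claims follow from the law of large numbers for the means and Gram matrices of these functions. Such kernels are dense among centered kernels. The general case follows by applying (4.1) and (0.1) to the difference. □

4.2. *The Sinkhorn scaling.* Let $\mathbf e$ and $\mathbf j$ be the kernels indicating that two points lie on the same side, or on opposite sides, of $Z$. For $w=(u,v)\in\mathbb R^{2N}$ with coordinate means $\bar u,\bar v$, we have $\mathbf ew=(\bar u,\bar v)$ and $\mathbf jw=(\bar v,\bar u)$.

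For a real matrix $k$ with $\|k\|_{\rm op}<1$, put $M_k=I+\mathbf e+\mathbf k$. Since $\mathbf e$ is a projection, $M_k$ is positive definite. The solution of $M_ky=r$ satisfies

$$|y|\le\frac{|r|}{1-\|k\|_{\rm op}},\qquad|y|_\infty\le|r|_\infty+2\sqrt{\delta(k)}\,|y|.\tag{4.2}$$

Let $w_1=-M_{\kappa^N}^{-1}\boldsymbol\kappa^N1$. Lemma 4.1 and (4.2) give $|w_1|=O_P(1)$ and $|w_1|_\infty=o_P(1)$.

LEMMA 4.2. *We have $a_{ij}=(1+u_i)\xi_{ij}(1+v_j)$ for a vector $w=(u,v)$ with $|w-w_1|=o_P(1)$. Moreover,*

$$\|b_N-\kappa^N\|_2+\|h_N-h^N\|_2=o_P(1).$$

PROOF. Put $\Psi(w)=w^2/(1+w)$ coordinatewise, and consider the equation

$$w=w_1+M_{\kappa^N}^{-1}\Psi(w).\tag{4.3}$$

Let $\epsilon=|w_1|_\infty^{1/2}$. On the ball $|w-w_1|\le\epsilon$, the map $\Psi$ is $O(\epsilon)$-Lipschitz, and $|\Psi(w_1)|\le2\epsilon^2|w_1|$. The contraction principle gives a solution in this ball.

Equation (4.3) can be rewritten as

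$$\boldsymbol\xi^N(1+w)+(\bar u-\bar v)(1,-1)=\frac1{1+w}.$$

Multiply by $1+w$, and subtract the mean over the right side of $Z$ from the mean over the left side. This gives $(\bar u-\bar v)(2+\bar u+\bar v)=0$, so $\bar u=\bar v$. The scaled matrix therefore has unit row and column means, and it equals $a$. Since $|w|_\infty=o_P(1)$, the claim about $b_N$ follows.

Next let $\hat h_{ij}=(1+u_i)h_{ij}(1+v_j)$. Its vector of row and column means is

$$r=(1+w)(\mathbf h^N1+\mathbf h^Nw).$$

It satisfies $|r|=O_P(1)$ and $|r|_\infty=o_P(1)$. Put $(y,y')=M_{b_N}^{-1}r$. The two halves of $r$ have the same mean, and $b_N$ is centered. Hence $y$ and $y'$ have the same mean, and $(I+\mathbf j+\mathbf b_N)(y,y')=r$.

This says that $\hat h_{ij}-(y_i+y'_j)a_{ij}$ is centered, so it equals $h_N$. By (0.1) and (4.2), $|(y,y')|_\infty=o_P(1)$, which proves the last claim. □

4.3. *Proof of Theorem 1.4.* By Lemmas 4.1 and 4.2, Corollary 3.4 applies to $(b_N,h_N)$ with a fixed $\Theta$ and with $\delta_*=o_P(1)$. Formula (1.1) gives

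$$N(T_N-S_N)=\frac12\sum_{j\ge0}\operatorname{tr}(\mathbf b_N^{2j+1}\mathbf h_N)+o_P(1).$$

The terms of this series are dominated geometrically, and each converges in probability. Its limit is $\sum_{j,k}s_k^{2j+1}\gamma_{kk}=\tau$.

It remains to study $S_N$. We have the exact identity

$$N(S_N-\theta-L_N)=\tfrac12\langle1+w,\mathbf h^N(1+w)\rangle.$$

By (4.1) and Lemma 4.2, replacing $w$ by $w_1$ changes the right side by $o_P(1)$. Call the resulting statistic $W_N(\kappa,h)$.

As long as $\|\kappa^N\|_{\rm op}$ stays away from one, $W_N$ is a locally Lipschitz function, uniformly in $N$, of

$$\langle1,\mathbf h^N1\rangle,\quad\mathbf h^N1,\quad\mathbf h^N,\quad\boldsymbol\kappa^N1,\quad\boldsymbol\kappa^N.$$

By (4.1), truncating the series for $\kappa$ and $h$ changes $W_N$ by an amount that is small in probability, uniformly for large $N$. We may therefore assume that both series are finite.

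Let $\mathsf a_k=N^{-1/2}(\alpha_k(X_i))_i$ and $\mathsf b_k=N^{-1/2}(\beta_k(Y_j))_j$. Each family is asymptotically orthonormal, and asymptotically orthogonal to the constant unit vector. The variables $U_k^N=\langle1,\mathsf a_k\rangle$ and $V_k^N=\langle1,\mathsf b_k\rangle$ converge jointly to $U_k$ and $V_k$. Also,

$$\boldsymbol\kappa^N1=\Big(\sum_ks_kV_k^N\mathsf a_k,\ \sum_ks_kU_k^N\mathsf b_k\Big).$$

Consequently $w_1=(\sum x_k\mathsf a_k,\sum y_k\mathsf b_k)+o_P(1)$ in Euclidean norm, where

$$x_k+s_ky_k=-s_kV_k^N,\qquad y_k+s_kx_k=-s_kU_k^N.$$

Solving this system gives

$$U_k^N+x_k=\frac{U_k^N-s_kV_k^N}{1-s_k^2},\qquad V_k^N+y_k=\frac{V_k^N-s_kU_k^N}{1-s_k^2}.$$

Thus $W_N=\sum\gamma_{kl}(U_k^N+x_k)(V_l^N+y_l)+o_P(1)$, which converges in law to $W$. □

4.4. *Higher orders.* Assume (H$_\infty$). For an array $\Phi$ indexed by $j$ sample points, write $\Phi\prec N^{-\gamma}$ if $\max|\Phi|=O_P(N^{-\gamma+\epsilon})$ for every $\epsilon>0$. For admissible $k$,

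$$k\prec1,\qquad\int k(\cdot,z)\,(\lambda_N-\lambda)(dz)\prec N^{-1/2}.\tag{4.4}$$

The first bound follows from Markov's inequality and a union bound. For the second, first condition on the sample points that appear as arguments, and apply the Marcinkiewicz–Zygmund inequality to the others.

DEFINITION 4.3. An array $\Phi$ is *regular* if, for every $\gamma$, there are an integer $m$ and an admissible function $k$ on $Z^{j+m}$, both independent of $N$, such that

$$\Phi-\int k(\cdot,z)\,\lambda_N^{\otimes m}(dz)\prec N^{-\gamma}.$$

Regular arrays are $\prec1$. They are stable under sums, products, identification of arguments and integration against $\lambda_N$. An array that can be approximated to every polynomial order by regular arrays is itself regular. In particular, $\Psi(\Phi)$ is regular when $\Phi$ is regular and $\Phi\prec N^{-1/2}$.

LEMMA 4.4. *Let $k=\boldsymbol\kappa$ or $k=\mathbf e+\boldsymbol\kappa$. If $k_N$ is regular and $k_N-k\prec N^{-1/2}$, then $I+k_N$ is invertible on $L^2(\lambda_N)$, and $(I+k_N)^{-1}-I$ has a regular kernel.*

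PROOF. Define

$$R(z,z')=k(z,z')-\big\langle k(z,\cdot),(I+k)^{-1}k(\cdot,z')\big\rangle_{L^2(\lambda)}.$$

This function is admissible, because $z\mapsto\|k(z,\cdot)\|_2$ belongs to every $L^p$. At sample points it satisfies

$$k(z,z')-R(z,z')=\int k(z,t)R(t,z')\,\lambda(dt).$$

By (4.4), on $L^2(\lambda_N)$ we have $(I+k_N)(I-R)=I+D$, where $D$ is regular and $D\prec N^{-1/2}$. Truncating the Neumann series of $(I+D)^{-1}$ proves the claim. □

PROOF OF THEOREM 1.5. By Lemma 4.4, $M_{\kappa^N}^{-1}$ preserves regularity, and its operator norm for $|\cdot|_\infty$ is $\prec1$. By (4.4), $w_1\prec N^{-1/2}$.

On the ball $|w|_\infty\le N^{-1/3}$, the map in (4.3) thus has Lipschitz constant $\prec N^{-1/3}$. Its iterates from zero are regular. They approximate, to every polynomial order, a solution $w\prec N^{-1/2}$. This solution is regular, and it gives the Sinkhorn matrix as in Lemma 4.2.

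It follows that $b_N$ and $S_N$ are regular, and that $b_N-\kappa^N\prec N^{-1/2}$. Lemma 4.4 and the formula for $h_N$ in Lemma 4.2 show that $R_{b_N}$ and $h_N$ are regular. By (1.2), so is every $\Lambda_\ell(b_N,h_N)$.

For admissible $k$ we have $\mathbb G_N^{\otimes m}(k)=O_P(1)$. Indeed,

$$\mathbb G_N=N^{-1/2}\sum_i(\delta_{X_i}+\delta_{Y_i}-\lambda).$$

In the expansion of the second moment, a term vanishes if some index occurs exactly once. Only $O(N^m)$ bounded terms remain.

Substituting $\lambda_N=\lambda+N^{-1/2}\mathbb G_N$ in Definition 4.3 shows that every regular scalar has, for each $r$, an expansion

$$\sum_{m\le r}N^{-m/2}\mathbb G_N^{\otimes m}(k_m)+O_P(N^{-(r+1)/2})\tag{4.5}$$

with admissible $k_m$. In particular, regular scalars are $O_P(1)$.

The entries of $b_N$ and $h_N$ are $\prec1$, so $\delta_*\prec N^{-1}$. Formula (1.1) and Corollary 3.4, used at order $r+1$, give (1.4). Applying (4.5) to $S_N$ and to each $\Lambda_\ell(b_N,h_N)$ gives (1.5). □

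## 5. Consequences

We close with four applications.

- *Universality at second order.* Under (H$_2$), $N(T_N-S_N)\to\tau$ in probability. The two estimators therefore always have the same centered second-order chaos. Their second-order limit laws coincide if and only if $\tau=0$.

- *Failure at third order.* Under (H$_\infty$), Theorem 1.4 identifies $k_{0,1}=\tau$, and (1.5) gives
$$N^{3/2}(T_N-S_N-\tau/N)=\mathbb G_N(k_{1,1})+o_P(1).$$
The Gaussian limit can be nondegenerate. Take $E=F=\{-1,1\}$, with laws of means $m,m'\in(-1,1)$. Let $\xi$ be the scaling of $e^{\beta xy}$, and let $\eta(x,y)=xy$. Then $\kappa=\beta(x-m)(y-m')+O(\beta^2)$ and $h=(x-m)(y-m')+O(\beta)$. Thus $\tau$ is an analytic function of $(m,m',\beta)$ with
$$\tau=\beta(1-m^2)(1-m'^2)+O(\beta^2).$$
The variable $\Lambda_1(b_N,h_N)$ is this function evaluated at the empirical means. For $m\ne0$ and small $\beta\ne0$, both $\tau$ and $\partial_m\tau$ are nonzero. By (1.4) and the delta method, no deterministic shift makes the estimators agree at order $N^{-3/2}$.

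- *Computing the bridge.* Under (H$_\infty$), one matrix inversion gives
$$T_N=S_N+\frac1{2N}\operatorname{tr}(R_{b_N}\mathbf h_N)+O_P(N^{-2}).$$
More generally, formula (1.4) reaches any fixed polynomial accuracy with polynomially many arithmetic operations on the Sinkhorn matrix.

- *A nonasymptotic comparison.* Let $a$ be any positive $N\times N$ matrix with unit row and column means. Suppose that its entries are at most $\Theta$ and that $\|a-1\|_{\rm op}\le1-1/\Theta$, where $\Theta\ge2$. Draw $\sigma$ with probability proportional to $\prod_ia_{i\sigma(i)}$. Then
$$\frac1N\sum_{i,j}\Big|\mathbb P(\sigma(i)=j)-\frac{a_{ij}}N\Big|\le\frac{\Theta^c}N.$$
To see this, take a test matrix with entries in $[-1,1]$. By (4.2), its centered version $h_N$ has entries at most $\Theta^c$ in modulus. Hence $\delta_*\le\Theta^c/N$ and $|\Lambda_1|\le\Theta^c$. If $N$ exceeds a suitable power of $\Theta$, the bound follows from (1.1) and Corollary 3.4; otherwise it is trivial. This estimate needs no sampling assumption, and it allows the temperature to depend on $N$.
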